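\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\newtheorem{mainresult}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\setenumerate{label={\normalfont (\roman*)},itemsep=0pt}

\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title[The direction theorem for digraphs]{A short proof of the direction theorem for digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"urger and Melcher proved that the directions of an infinite digraph are in bijection with its ends and limit edges. We give a short, self-contained proof of their theorem. A single greedy recursion turns any vertex-direction into a ray that follows it. No ranks, necklaces, separations or dominating vertices are needed.
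\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Ends and directions}
There are two ways to say where an infinite graph $G$ goes to infinity. Following Halin~\cite{Halin}, one can take its rays and identify those that no finite vertex set separates; this gives the \emph{ends} of $G$. Or one can select a component of $G-X$ for each finite vertex set $X$, in such a way that the selected component shrinks as $X$ grows; this gives the \emph{directions} of $G$. Diestel and K\"uhn~\cite[Theorem~2.2]{DK} showed that the two descriptions agree. See Robertson, Seymour and Thomas~\cite{RST} for an earlier treatment in the language of havens.

After earlier work of Zuther~\cite{Zuther}, B\"urger and Melcher~\cite{BM1} introduced ends of digraphs based on strong components, together with limit edges incident with these ends. Their main result is a direction theorem for digraphs. Its difficult part is to find, for a given direction, a ray that follows it. To this end they introduce an ordinal rank, prove their necklace lemma, and study the finite order separations that point towards or away from a direction. They then distinguish three cases, depending on the vertices that dominate or reverse dominate the direction.

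The simplest earlier proof of this part that we know of is due to Bowler and Reich~\cite[Theorem~1.1]{BR}, who work in the more general setting of connectoids. They build a sequence of finite connected sets for as long as possible. If it is infinite, they construct a necklace from it. If it terminates, they build a second sequence, of disjoint separators, and construct a necklace from that. This makes four recursive constructions in two cases.

\subsection*{This paper}
We show that one recursion suffices. It is the same for all vertex-directions, and it produces the ray itself. Let us recall the notions from~\cite{BM1} that are needed to state the result.

Let $D$ be an infinite digraph, and let $\cX(D)$ be the set of finite subsets of $V(D)$. All paths, walks and rays are directed, and rays are directed away from their first vertex. A ray is \emph{solid} if, for each $X\in\cX(D)$, some strong component of $D-X$ contains a tail of it. Two solid rays belong to the same \emph{end} if these strong components agree for all $X$. For an end $\omega$ we denote this common strong component by $C(X,\omega)$.

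A \emph{limit edge} of $D$ is an ordered pair of one of the following kinds:
\begin{enumerate}
\item a pair $(\omega,\eta)$ of distinct ends such that $C(X,\omega)$ sends an edge to $C(X,\eta)$ for all $X\in\cX(D)$ with $C(X,\omega)\neq C(X,\eta)$;
\item a pair $(v,\omega)$ of a vertex and an end such that $v$ sends an edge to $C(X,\omega)$ for all $X\in\cX(D)$ with $v\notin C(X,\omega)$;
\item a pair $(\omega,v)$ of an end and a vertex such that $C(X,\omega)$ sends an edge to $v$ for all $X\in\cX(D)$ with $v\notin C(X,\omega)$.
\end{enumerate}

Given $X\in\cX(D)$, we refer to the strong components of $D-X$ and the singletons $\{x\}$ with $x\in X$ as the \emph{$X$-classes}. A \emph{bundle} of $D-X$ is the set $E(A,B)$ of all edges from an $X$-class $A$ to another $X$-class $B$, provided that this set is non-empty and at least one of $A,B$ is a strong component of $D-X$. A \emph{direction} $f$ of $D$ selects for each $X\in\cX(D)$ a strong component or bundle $f(X)$ of $D-X$, subject to $f(X)\supseteq f(Y)$ for $X\subseteq Y$. It is a \emph{vertex-direction} if it selects only strong components, and an \emph{edge-direction} otherwise.

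For an end $\omega$ put $f_\omega(X):=C(X,\omega)$. The first half of the direction theorem is \cite[Theorem~2]{BM1}:

\begin{customthm}{\ref{thm:vertex}}
For every infinite digraph $D$, the assignment $\omega\mapsto f_\omega$ maps the ends of $D$ bijectively onto its vertex-directions.
\end{customthm}

Call the vertices and the ends of $D$ its \emph{points}. For a point $p$, let $[p]_X$ be the $X$-class containing $p$ if $p$ is a vertex, and let $[p]_X:=C(X,p)$ if $p$ is an end. For a limit edge $\lambda=(p,q)$ put
\begin{equation}\label{eq:flambda}
f_\lambda(X):=
\begin{cases}
[p]_X & \text{if } [p]_X=[q]_X,\\
E([p]_X,[q]_X) & \text{otherwise.}
\end{cases}
\end{equation}
The second half is \cite[Theorem~3]{BM1}:

\begin{customthm}{\ref{thm:edge}}
For every infinite digraph $D$, the assignment $\lambda\mapsto f_\lambda$ maps the limit edges of $D$ bijectively onto its edge-directions.
\end{customthm}

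To prove Theorem~\ref{thm:vertex} we alternately delete a finite set of new vertices and walk into the strong component that the direction then selects. Our contribution is the rule for what to delete: \emph{cut off again every earlier stopping point that can still be cut off by new vertices}. This is a closing-off argument of the kind familiar from set theory, and it removes the need to know beforehand what type of direction we are following. To verify that the rule works we use that a finite strongly connected set cannot meet infinitely many disjoint separators. That idea is taken from the earlier proofs; see \cite[Lemma~4.4]{BM1} and, closest to our use of it, Case~2 in \cite[Section~3]{BR}.

As in~\cite{BM1}, Theorem~\ref{thm:edge} is obtained by applying Theorem~\ref{thm:vertex} to the two sides of an edge-direction. We handle the three kinds of limit edges together by viewing vertices and ends alike as compatible choices of classes, in the spirit of the inverse limits of~\cite{BM2}.

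Section~\ref{sec:prelim} fixes our conventions. Theorem~\ref{thm:vertex} is proved in Section~\ref{sec:directions}, and Theorem~\ref{thm:edge} in Section~\ref{sec:limit}. Neither proof relies on any cited result.

\section{Preliminaries}\label{sec:prelim}
\noindent Our general notation follows~\cite{Diestel}. The digraph $D$ may have any infinite cardinality, and there is no restriction on its degrees. Paths and walks are finite and may be trivial. `Almost all' means `all but finitely many'.

Strong components are non-empty induced subdigraphs, and we often identify them with their vertex sets. The inclusions in the definition of a direction have their natural meaning: a strong component includes a bundle if it contains all the edges of that bundle, while a bundle includes no strong component.

Let $C$ be a strong component of $D-X$. By its maximality, $C$ includes every strongly connected subdigraph of $D-X$ that meets $C$, and every path in $D-X$ that starts and ends in $C$. The $X$-classes partition $V(D)$, and for $X\subseteq Y$ every $Y$-class lies in some $X$-class. Consequently, every point $p$ satisfies
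\begin{equation}\label{eq:nested}
[p]_X\supseteq[p]_Y\quad\text{whenever }X\subseteq Y,
\end{equation}
since the two classes share the vertex $p$ or a tail of a ray in the end $p$.

\section{Directions}\label{sec:directions}
\noindent We need one observation, which is also implicit in~\cite{BR,BM1}.

\begin{lemma}\label{lem:avoid}
Let $f$ be a vertex-direction of $D$ and let $X,Z\in\cX(D)$. If $f(X)$ avoids~$Z$, then $f(X)\subseteq f(Z)$.
\end{lemma}

\begin{proof}
The strongly connected subdigraph $f(X)$ of $D-Z$ meets $f(Z)$, because both include $f(X\cup Z)$.
\end{proof}

\begin{mainresult}\label{thm:vertex}
For every infinite digraph $D$, the assignment $\omega\mapsto f_\omega$ maps the ends of $D$ bijectively onto its vertex-directions.
\end{mainresult}

\begin{proof}
Each $f_\omega$ is a vertex-direction by~\eqref{eq:nested}, and the assignment is injective by the definition of an end. Given a vertex-direction $f$, it remains to find a ray with a tail in $f(Z)$ for every $Z\in\cX(D)$. Such a ray is solid, and its end $\omega$ satisfies $f_\omega=f$.

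\smallskip
\emph{Construction.} We define finite sets $X_0\subseteq X_1\subseteq\cdots$ and vertices $v_n\in f(X_n)$, starting with $X_0:=\emptyset$ and any $v_0\in f(\emptyset)$. Once $X_i$ and $v_i$ are defined, say that a set $Y\in\cX(D)$ \emph{cuts off} $v_i$ if
\[
v_i\notin f(X_i\cup Y).
\]
This property passes to finite supersets of $Y$. Hence at step $n$ we can choose a finite set $Y_n$ disjoint from $X_n$ such that, for all $i\le n$,
\begin{equation}\label{eq:rule}
\text{if some finite set disjoint from $X_n$ cuts off $v_i$, then so does $Y_n$.}\tag{$*$}
\end{equation}
Indeed, pick one such set for each $i\le n$ that has one, and take their union. Put $X_{n+1}:=X_n\cup Y_n$. Let $P_n$ be a path in $f(X_n)$ that starts at $v_n$ and meets $f(X_{n+1})$ exactly in its last vertex, and call this vertex $v_{n+1}$.

Since $\{v_n\}$ cuts off $v_n$, so does $Y_n$. Thus $v_n\notin f(X_{n+1})$, and $P_n$ is non-trivial. The paths $P_n-v_{n+1}$ lie in the disjoint sets $f(X_n)\setminus f(X_{n+1})$, so $R:=P_0P_1P_2\ldots$ is a ray. Note that the sets $Y_n$ are pairwise disjoint.

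\smallskip
\emph{Verification.} Let $Z\in\cX(D)$. We claim that $f(Z)$ contains almost all the $v_n$. Suppose not. Then there is an $i$ with $v_i\notin f(Z)$ that is so large that $Z$ avoids $Y_i,Y_{i+1},\ldots\,$. The set $Z\setminus X_i$ is disjoint from every $X_n$, and it cuts off $v_i$ because $f(X_i\cup Z)\subseteq f(Z)$. By~\eqref{eq:rule}, every $Y_n$ with $n\ge i$ cuts off $v_i$.

Take a closed walk $W$ in $f(X_i)$ through $v_i$ and all the vertices of $Z\cap f(X_i)$. As $W$ is finite, it avoids some $Y_n$ with $n\ge i$. So $W$ lies in a strong component of $D-(X_i\cup Y_n)$, and this is not $f(X_i\cup Y_n)$ since $Y_n$ cuts off $v_i$. Thus $f(X_i\cup Y_n)$ lies in $f(X_i)-W$, and therefore avoids $Z$. Lemma~\ref{lem:avoid} gives
\[
f(X_{n+1})\subseteq f(X_i\cup Y_n)\subseteq f(Z).
\]
Hence $v_k\in f(Z)$ for all $k>n$, a contradiction.

By the claim, almost all the paths $P_n$ start and end in $f(Z)$. Almost all of them also avoid $Z$, and so lie in $f(Z)$. Thus $R$ has a tail in $f(Z)$.
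\end{proof}

Read with `component' in place of `strong component', this is also a proof of the theorem of Diestel and K\"uhn. The rule~\eqref{eq:rule} works for the connectoids of~\cite{BR} as well. There one omits the paths, takes any $v_{n+1}\in f(X_{n+1})$, and uses a finite connected set for $W$. The outcome is again a sequence of distinct elements almost all of which lie in any given $f(Z)$, and such a sequence converges to an end by \cite[Proposition~2.2]{BR}.

\section{Limit edges and edge-directions}\label{sec:limit}
\noindent We first extend Theorem~\ref{thm:vertex} from ends to points.

\begin{lemma}\label{lem:points}
Let $g$ select an $X$-class $g(X)$ for each $X\in\cX(D)$, with $g(X)\supseteq g(Y)$ for $X\subseteq Y$. Then there is a unique point $p$ such that $g(X)=[p]_X$ for all $X\in\cX(D)$.
\end{lemma}

\begin{proof}
If $g$ is a vertex-direction, Theorem~\ref{thm:vertex} provides $p$. Otherwise $g(X)=\{v\}$ for some $X$ and some $v\in X$. For every $Y\in\cX(D)$ we then have $\{v\}=g(X\cup Y)\subseteq g(Y)$, so $g(Y)=[v]_Y$. As for uniqueness, distinct ends have distinct $X$-classes for some~$X$, and a vertex $v$ is told apart from all other points by $X=\{v\}$.
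\end{proof}

\begin{mainresult}\label{thm:edge}
For every infinite digraph $D$, the assignment $\lambda\mapsto f_\lambda$ maps the limit edges of $D$ bijectively onto its edge-directions.
\end{mainresult}

\begin{proof}
A pair $(p,q)$ of distinct points, not both vertices, is a limit edge if and only if
\begin{equation}\label{eq:limit}
E([p]_X,[q]_X)\neq\emptyset\quad\text{for all $X\in\cX(D)$ with }[p]_X\neq[q]_X.
\end{equation}
For two ends this is the definition. For a pair $(v,\omega)$, the definition implies~\eqref{eq:limit} because $v\in[v]_X$. Conversely, \eqref{eq:limit} applied to $X\cup\{v\}$ yields an edge from $v$ to $C(X\cup\{v\},\omega)\subseteq C(X,\omega)$. Pairs $(\omega,v)$ are symmetric.

Let $\lambda=(p,q)$ be a limit edge. By~\eqref{eq:limit}, and as $p$ or $q$ is an end, every value of $f_\lambda$ is a strong component or a bundle. By~\eqref{eq:flambda} and~\eqref{eq:nested} we have $f_\lambda(X)\supseteq f_\lambda(Y)$ for $X\subseteq Y$. Some value is a bundle, by the uniqueness in Lemma~\ref{lem:points}. So $f_\lambda$ is an edge-direction.

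Now let $f$ be any edge-direction. If $f(X)$ is a bundle, let $f^-(X)$ and $f^+(X)$ be the $X$-classes in which its edges start and end, respectively. If $f(X)$ is a strong component, put $f^-(X):=f^+(X):=f(X)$. For $X\subseteq Y$ the class $f^-(Y)$ meets $f^-(X)$: either $f(Y)\subseteq f(X)$ are both strong components, or $f(Y)$ is a bundle and its edges start in both classes. Hence $f^-(Y)\subseteq f^-(X)$, and likewise $f^+(Y)\subseteq f^+(X)$. By Lemma~\ref{lem:points} there are unique points $p$ and $q$ with
\[
f^-(X)=[p]_X\quad\text{and}\quad f^+(X)=[q]_X\qquad\text{for all }X\in\cX(D).
\]
By~\eqref{eq:flambda}, a limit edge $\lambda$ satisfies $f_\lambda=f$ if and only if $\lambda=(p,q)$. So we only have to check that $(p,q)$ is a limit edge.

We have $p\neq q$ because some $f(X)$ is a bundle. If $p$ and $q$ were both vertices, then for $X=\{p,q\}$ neither $f^-(X)$ nor $f^+(X)$ would be a strong component of $D-X$, which is impossible. Finally, if $[p]_X\neq[q]_X$, then $E([p]_X,[q]_X)$ is the bundle $f(X)$ and hence non-empty. Thus~\eqref{eq:limit} holds.
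\end{proof}

\end{document}
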